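\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Kodaira-Saito vanishing with nonzero Chern classes]{Kodaira-Saito vanishing for Higgs bundles with nonzero Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis on Chern classes from Arapura's vanishing theorem for semistable nilpotent logarithmic Higgs bundles in characteristic zero. The ample line bundle must now exceed a threshold determined by the discriminant. This threshold is independent of the rank, is zero when the discriminant is zero, and is optimal up to a factor depending only on the dimension. The proof is by reduction to positive characteristic.
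\end{abstract}
\maketitle

Let $X$ be a smooth projective variety of dimension $d$ in characteristic zero, and let $D$ be a divisor with simple normal crossings. Arapura \cite{arapura2} proved that
\begin{equation}\label{eq:van}
H^i(X,\DR(E,\theta)\otimes L)=0\qquad (i>d)
\end{equation}
if $L$ is ample and $(E,\theta)$ is a nilpotent semistable Higgs bundle on $(X,D)$ whose Chern classes vanish. For the Higgs bundle of a variation of Hodge structure, this is a case of Saito's theorem \cite{saito}. Arapura, Hao and Li \cite{ahl} extended the result to parabolic Higgs bundles with trivial parabolic Chern classes, which need not be nilpotent. There are further versions for tame harmonic bundles, by Deng and Hao \cite{dh}, and for twistor $D$-modules, by Wei \cite{wei}.

Without a condition on Chern classes \eqref{eq:van} is false, and one can ask how much more positive $L$ has to be. The closest results that we know concern $\theta=0$. Langer \cite{langerCM} gave effective vanishing theorems for semistable sheaves on surfaces. Sun \cite{sun} gave a threshold, linear in a form of the discriminant, for the single group $H^{d-1}(X,\omega_X\otimes E\otimes L)$. On projective space there are the polynomial bounds of Elencwajg and Forster \cite{ef}.

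Our answer covers all degrees $i>d$ and all ranks $r$. Let $H$ be a very ample divisor for which $(E,\theta)$ is semistable, and let
$$\delta=\Big(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Big)\cdot H^{d-2}.$$
We show that \eqref{eq:van} holds as soon as
$$L+\frac{c_1(E)}{r}-C_d\big(\delta+\sqrt{\kappa\delta}\big)H$$
is ample. Here $C_d$ depends only on $d$, and $\kappa$ measures the size of $K_X$ and $D$ relative to $H$. Examples show that both $\delta$ and $\sqrt{\kappa\delta}$ are needed. Such a statement cannot come from a bound on the Castelnuovo-Mumford regularity of $E$. Indeed, the symmetric powers of the uniformizing Higgs bundle of a curve, pulled back to a product, have $c_1=0$ and $\delta=0$, but unbounded regularity.

As in \cite{arapura2}, we reduce modulo a large prime $p$ and apply the inverse Cartier transform of Ogus-Vologodsky \cite{ov} and Schepler \cite{schepler}, which gives a flat bundle $V$. Arapura goes on to iterate, and uses the periodicity of the resulting sequence of Higgs bundles. This is impossible here, since each step multiplies $\delta$ by $p^2$. Instead we make one step, and show that a suitable twist of $V$ has Frobenius amplitude zero in the sense of \cite{arapura1}. The twist has to be of order $p$, although the discriminant of $V$ is of order $p^2$. The missing factor comes from the connection. Taylor expansion splits an infinitesimal thickening of $V$ into as many as $p$ copies of $V$, and the estimate for the cohomology of the thickening can be divided by the number of copies. This shows that the cohomology of $V$ on every subvariety is small, and a general criterion then turns smallness into vanishing.

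\section{Statement of the main results}

All varieties are defined over algebraically closed fields. Let $X$ be smooth and projective of dimension $d\ge 2$, let $D$ be a reduced divisor with simple normal crossings, and let $H$ be very ample. We write $\cF(t)=\cF\otimes\OO_X(tH)$. Fix an integer $\kappa\ge 1$ such that
\begin{equation}\label{eq:kappa}
\kappa H-D\quad\text{and}\quad(\kappa-\dim X-1)H-K_X\quad\text{are base point free.}
\end{equation}

A Higgs bundle on $(X,D)$ is a vector bundle $E$ with a linear map $\theta:E\to\Omega_X^1(\log D)\otimes E$ such that $\theta\wedge\theta=0$. Its complex $\DR(E,\theta)$ has $\Omega_X^j(\log D)\otimes E$ in degree $j$, with differential $\theta$. The bundle is nilpotent if $\theta$ vanishes on the graded pieces of some finite $\theta$-stable filtration. It is semistable if no $\theta$-stable subsheaf has larger slope $\mu=c_1\cdot H^{d-1}/\mathrm{rank}$. For $E$ of rank $r$ put
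$$\delta(E)=\Big(\frac{c_1(E)^2}{2r}-\ch_2(E)\Big)\cdot H^{d-2}.$$
This is the number $\delta$ of the introduction. In the situation of the next theorem it is nonnegative by Bogomolov's inequality, which also follows from the proof.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ with the following property. Let $(X,D,H,\kappa)$ be as above, in characteristic zero. Let $(E,\theta)$ be a nilpotent semistable Higgs bundle on $(X,D)$ of any rank $r$, and let $\delta=\delta(E)$. If $L$ is a line bundle such that
$$L+\frac{c_1(E)}{r}-C_d\big(\delta+\sqrt{\kappa\delta}\big)H$$
is ample, then $H^i(X,\DR(E,\theta)\otimes L)=0$ for $i>d$.
\end{thm}

When the Chern classes vanish and $H$ is a multiple of $L$, this is the characteristic zero case of \cite[thm 1]{arapura2}. Taking $\theta=0$ gives an Akizuki-Nakano theorem.

\begin{cor}
If $E$ is a semistable vector bundle and $L$ is as in the theorem, then $H^i(X,\Omega_X^j(\log D)\otimes E\otimes L)=0$ for $i+j>d$.
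\end{cor}

If $E=\bigoplus E^a$ with $\theta(E^a)\subset\Omega_X^1(\log D)\otimes E^{a-1}$, and $E^{\max}$ is the top piece, then $\omega_X(D)\otimes E^{\max}[-d]$ is a summand of $\DR(E,\theta)$. So we also get:

\begin{cor}
If the Higgs bundle in the theorem is graded in this way, then $H^i(X,\omega_X(D)\otimes E^{\max}\otimes L)=0$ for $i>0$.
\end{cor}

Next we state the criterion mentioned in the introduction. In characteristic $p$, the letter $q$ will always denote a power of $p$, and $U^{(q)}$ the pullback of $U$ under the corresponding power of the absolute Frobenius. Call a vector bundle $U$ on a projective variety \emph{$F$-positive} if for each coherent sheaf $\cF$ there is a $q_0$ such that
$$H^i(U^{(q)}\otimes\cF\otimes N)=0$$
for all $i>0$, all $q\ge q_0$ and all nef line bundles $N$. This is the $F$-ampleness of \cite{arapura1} with uniformity in $N$ built in. It is clearly preserved by tensoring with a nef line bundle.

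\begin{thm}\label{thm:crit}
Let $X$ be a projective variety of dimension $d\ge2$ in characteristic $p$, with a very ample line bundle $\OO(1)$. Let $V$ be a vector bundle, let $\sigma\ge1$ be an integer, and put $\eta_d=1/(2d^3d!)$. Suppose that each integral subvariety $Z\subseteq X$ of dimension $k\ge1$ carries a nonzero $\chi\in H^0(\OO_Z(\sigma))$ such that, for all $q\gg0$, the maps
$$\chi^q:H^i(Z,V^{(q)}(t))\to H^i(Z,V^{(q)}(t+q\sigma)),\qquad i>0,\quad 0\le t\le 3d\sigma q,$$
have rank at most $\eta_d(q\sigma)^k\deg Z$. Then $V(3d^2\sigma)$ is $F$-positive.
\end{thm}

The rank of $V$ does not appear in this statement. It can be compared with the characterization of ample line bundles by asymptotic cohomology, due to de Fernex, K\"uronya and Lazarsfeld \cite{dkl}.

The last theorem shows that the order of neither term in theorem \ref{thm:main} can be lowered.

\begin{thm}\label{thm:sharp}
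For each $d\ge2$ there are $(X,D,H,\kappa)$ as above, semistable vector bundles $E$, and line bundles $L$ with $L+c_1(E)/r\equiv tH$, such that $H^{d+1}(X,\DR(E,0)\otimes L)\ne0$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\kappa=1$, $\delta=a-\frac12+\frac1{2d}$ for any given integer $a\ge1$, and $t>(d-1)\delta$.
\item[(b)] $\kappa=m^2+d-1$ and $\delta=2j^2$ for any given integers $m\ge d$ and $j\ge1$, and $t>\frac14\sqrt{\kappa\delta}$.
\end{enumerate}
\end{thm}

\section{Proof of theorem \ref{thm:crit}}

We will use Fujita's vanishing theorem \cite{fujita}, which holds in every characteristic. It says that for a coherent sheaf $\cF$ on a projective variety, there is an $m_0$ such that $H^i(\cF(m)\otimes N)=0$ for all $i>0$, $m\ge m_0$ and nef line bundles $N$. Applied to a left resolution by sums of line bundles $\OO(j)$, it shows that every vector bundle has an $F$-positive twist.

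The first half of the following proof is Amitsur's argument for locally linearly dependent operators \cite{amitsur,bs}.

\begin{lemma}\label{lemma:amitsur}
Let $S$ be a commutative graded algebra over an infinite field, and $P$ a graded $S$-module, both with finite dimensional pieces. If $\dim P_m<\dim S_m$, then $\phi^2P_0=0$ for some nonzero $\phi\in S_m$.
\end{lemma}

\begin{proof}
Choose $v\in P_0$ with $\dim S_mv$ maximal, and $\phi_1,\ldots,\phi_j\in S_m$ such that the $\phi_iv$ form a basis of $S_mv$. There is a nonzero $\phi\in S_m$ with $\phi v=0$. Let $v'\in P_0$. If $\phi v'\notin S_mv$, then for a general scalar $c$ the vectors $\phi_i(v+cv')$ and $\phi(v+cv')=c\phi v'$ are independent, which contradicts maximality. Hence $\phi v'=\phi'v$ for some $\phi'\in S_m$, and $\phi^2v'=\phi'\phi v=0$.
\end{proof}

\begin{lemma}\label{lemma:kill}
Under the assumptions of theorem \ref{thm:crit}, let $Z\subseteq X$ be integral of dimension $k\ge1$. There are a power $q_0$ of $p$ and a nonzero $\psi\in H^0(\OO_Z(3\sigma q_0))$ with the following property. Let $\cF$ be coherent on $Z$, let $q$ be large in terms of $\cF$, and put $Q=qq_0$. Then
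$$\psi^{kq}:H^i(V^{(Q)}(2\sigma Q)\otimes\cF\otimes N)\to H^i(V^{(Q)}((3k+2)\sigma Q)\otimes\cF\otimes N)$$
is zero for all $i>0$ and all nef $N$.
\end{lemma}

\begin{proof}
We use a resolution of the diagonal, as in \cite{arapura1}. Choose a possibly infinite left resolution of $\OO_\Delta$ on $Z\times Z$ whose $j$th term is a sum of copies of $\OO(-c_j)\boxtimes\OO(-c_j)$, with $c_j\ge0$. Since $\OO_\Delta$ is flat over the second factor, the resolution stays exact after tensoring with $U\boxtimes\cG$, for $U$ locally free and $\cG$ coherent. So there is a spectral sequence converging to $H^*(U\otimes\cG)$, functorial in $U$. Its $j$th column consists of sums of the groups
\begin{equation}\label{eq:ss}
H^a(U(-c_j))\otimes H^b(\cG(-c_j)),
\end{equation}
placed in total degree $a+b-j$.

Take $q_0$ so large that the rank bound holds for $q_0$, and that $m=\sigma q_0$ satisfies $m>c_0,\ldots,c_{2k}$ and $h^0(\OO_Z(m))>m^k\deg Z/(2\,k!)$. Put $U_l=V^{(q_0)}((3l+1)m)|_Z$. Let $P_s$ be the direct sum, over $1\le a\le k$ and $0\le j,l<k$, of the images of
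$$\chi^{q_0}:H^a(U_l(s-c_j))\to H^a(U_l(s+m-c_j)).$$
Then $\bigoplus P_s$ is a graded module over $\bigoplus H^0(\OO_Z(s))$, and
$$\dim P_m\le k^3\eta_dm^k\deg Z<h^0(\OO_Z(m)).$$
Take $\phi$ from lemma \ref{lemma:amitsur} and let $\psi=\phi^2\chi^{q_0}$. This is nonzero because $Z$ is integral. The map $\psi:U_l\to U_{l+1}$ kills $H^a(U_l(-c_j))$ for $a>0$ and $0\le j,l<k$.

Now let $\cG$ be the direct image of $\cF\otimes N(qm)$ under the $q$th power Frobenius. By Fujita's theorem, once $q$ is large we have $H^b(\cG(-c_j))=0$ for $b>0$, $j\le2k$ and all nef $N$. Thus a nonzero term \eqref{eq:ss} of positive total degree has $b=0$, $a>0$ and $j<k$. For $i>0$, the group $H^i(U_l\otimes\cG)$ therefore has a functorial filtration with $k$ graded pieces, and for $l<k$ the map $\psi$ is zero on each of them. It follows that $\psi^k:H^i(U_0\otimes\cG)\to H^i(U_k\otimes\cG)$ is zero. By the projection formula, this is the assertion.
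\end{proof}

\begin{proof}[Proof of theorem \ref{thm:crit}]
Put $t_k=(2+3k(k+1)/2)\sigma$. We show by induction on $k$ that if the support of $\cF$ has dimension at most $k$, then for $Q\gg0$
\begin{equation}\label{eq:ind}
H^i(V^{(Q)}(t_kQ)\otimes\cF\otimes N)=0
\end{equation}
for all $i>0$ and nef $N$. This suffices, since $t_d\le3d^2\sigma$. The case $k=0$ is trivial.

By d\'evissage, we may assume that $\cF$ is a torsion free sheaf on an integral $Z$ of dimension $k$. Take $\psi$ from lemma \ref{lemma:kill}. Since $t_k\ge(3k+2)\sigma$, and nonnegative twists can be absorbed in $N$, the group \eqref{eq:ind} injects into the corresponding group for $\cF/\psi^{kq}\cF$. This sheaf has a filtration with quotients $(\cF/\psi\cF)(-3\sigma q_0j)$ for $0\le j<kq$. The sheaf $\cF/\psi\cF$ does not depend on $Q$, its support has dimension less than $k$, and
$$t_kQ-3\sigma q_0j\ge(t_k-3k\sigma)Q=t_{k-1}Q.$$
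So the induction hypothesis applies to all of these quotients at once.
\end{proof}

\section{Estimates on subvarieties}\label{sec:est}

In this section the characteristic is $p>0$. We begin with a vector bundle $W$ of rank $R$ on $\PP=\PP^n$, $n\ge3$, whose Chern characters we regard as numbers. Let $\mu_1\ge\cdots\ge\mu_R$ be its Harder-Narasimhan slopes, repeated according to rank. For a line $\ell$ with $W|_\ell=\bigoplus\OO(a_i)$, $a_1\ge\cdots\ge a_R$, put
$$\alpha=\max|a_i|,\qquad w=\frac12\sum a_i^2-\ch_2(W).$$
The second number is the invariant used in \cite{ef}.

For the blow-up $\tilde\PP$ of $\PP$ at a point, we write $Y$ for the exceptional divisor and $\rho:\tilde\PP\to B=\PP^{n-1}$ for the projection. If $H$ and $h$ are the hyperplane classes from $\PP$ and $B$, then $H=Y+h$. Pullbacks of $W$ are again denoted by $W$. The first lemma is a variant of Langer's restriction estimate \cite[\S3]{langerA}, for lines through a prescribed point.

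\begin{lemma}\label{lemma:line}
A general line through any given point satisfies
$$\sum(a_i-\mu_i)^2\le\sum\mu_i^2-2\ch_2(W).$$
\end{lemma}

\begin{proof}
Blow up the point. The splitting on the generic fibre of $\rho$ gives a filtration of $W$ on $\tilde\PP$ whose successive quotients $Q_1,\ldots,Q_R$ are torsion free of rank one, with degrees $a_1,\ldots,a_R$ on that fibre. Write $c_1(Q_i)=a_iH+(b_i-a_i)h$, so that $b_i=c_1(Q_i)H^{n-1}$. Since $h$ is nef,
$$2\ch_2(W)=2\sum\ch_2(Q_i)h^{n-2}\le\sum c_1(Q_i)^2h^{n-2}=\sum(2a_ib_i-a_i^2).$$
We have $b_1+\cdots+b_j\le\mu_1+\cdots+\mu_j$, with equality for $j=R$. Summation by parts gives $\sum a_ib_i\le\sum a_i\mu_i$, and the lemma follows.
\end{proof}

Now fix any line $\ell$, and blow up a point $y\in\ell$. Choose a frame $e_1,\ldots,e_R$ of $W$ near $y$ which is compatible with the splitting on $\ell$. Let $W'$ be the bundle on $\tilde\PP$ that equals $W$ away from $Y$, and equals $\bigoplus\OO(-(a_i+1)Y)e_i$ near $Y$. Its restriction to the fibre over $[\ell]\in B$ is $\OO(-1)^R$. Put
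$$\cR=R^1\rho_*W',\qquad\cH_s=\mathbb{R}\rho_*W(sY),\qquad\cJ_s=\bigoplus_i\bigoplus_{j=-s}^{a_i}\OO_B(j).$$
The sheaf $\cR$ is modelled on the classical sheaf supported on jumping lines \cite{barth}.

\begin{lemma}\label{lemma:R}
\-
\begin{enumerate}
\item[(a)] For $s\ge\alpha$ there is a distinguished triangle $\cH_s\to\cJ_s\to\cR$.
\item[(b)] $\cR$ is the cokernel of a map of vector bundles of equal rank, whose determinant $f$ has degree $w$ and is nonzero at $[\ell]$.
\item[(c)] Suppose that $\tau>\alpha+n$ and that $W$ and $W^\vee$ are $\tau$-regular. Then $\cR$ is quasi-isomorphic to a complex with a sum of copies of $\OO(-\tau-j)$ in degree $-j$, and also to a complex with a sum of copies of $\OO(\tau+1+j)$ in degree $j-1$. In both cases $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighbourhood of $Y$ is the total space of $\OO_B(-1)$. Hence $\rho_*(W(sY)/W')=\cJ_s$ for $s\ge\alpha$, and we get a triangle $\mathbb{R}\rho_*W'\to\cH_s\to\cJ_s$. For $s\gg0$, $\cH_s$ is a vector bundle, and $\cH_s\to\cJ_s$ is an isomorphism at $[\ell]$. It is therefore injective, and $\mathbb{R}\rho_*W'=\cR[-1]$. This gives (a) and (b), except for the degree. On a plane containing $\ell$, the class of $W$ in the Grothendieck group is that of $\bigoplus\OO(a_i)$ minus $w$ points. Since $\rho_*\bigoplus\OO(a_iH+sY)=\cJ_s$, we find $\deg\cJ_s-\deg\cH_s=w$.

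By (a), $H^i(B,\cR(s))\cong H^{i+1}(\PP,W(s))$ for $i>0$ and $s\ge\alpha$. So in (c) the sheaf $\cR$ is $\tau$-regular, and the first complex is its linear resolution. The same applies to the sheaf $\cR^*$ constructed from $W^\vee$ and the dual frame. We have $(W^\vee)'=(W')^\vee(-2Y)$ and $\omega_\rho=\OO(-2Y-h)$. By duality for $\rho$, the derived dual of $\cR^*(-1)$ is $\cR[-1]$. Dualizing the linear resolution of $\cR^*(-1)$ gives the second complex.
\end{proof}

\begin{lemma}\label{lemma:count}
Assume the hypotheses of (c). Let $g:Z\to B$ be a finite map from an integral variety of dimension $k\ge1$, with $[\ell]\in g(Z)$, and put $\OO_Z(1)=g^*\OO(1)$. Then, as $q\to\infty$,
$$h^i(Z,g^*\cR^{(q)}(t))\le(4\tau)^{k-1}w\,q^k\deg Z+O(q^{k-1})$$
uniformly for all $i$ and $|t|\le2q\tau$.
\end{lemma}

\begin{proof}
Cut $Z$ by general hyperplanes of $B$ to get $Z=Z_k\supset\cdots\supset Z_1$. Each hyperplane avoids the associated points of $Z_j$ and of $Z_j\cap\{f=0\}$. So $f$ is a nonzerodivisor on every $Z_j$, and the pullback $\cG_j$ of $\cR^{(q)}$ to $Z_j$ agrees with the derived pullback. We get exact sequences
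$$0\to\cG_j(t-1)\to\cG_j(t)\to\cG_{j-1}(t)\to0.$$
Let $T=2q\tau$, and let $b_j$ be the maximum of $h^i(\cG_j(t))$ over all $i$ and $|t|\le T$. The sheaf $\cG_1$ has finite length $b_1=qw\deg Z$, by Riemann-Roch.

The first complex in (c) and Serre vanishing give $H^i(\cG_j(T))=0$ for $i>0$ and $q\gg0$. The second complex bounds $h^0(\cG_j(-T))$ by a fixed multiple of
$$h^1(\OO_{Z_j}(q(1-\tau)))+h^0(\OO_{Z_j}(q(2-\tau))).$$
This is $O(q)$. Indeed, $h^i(\cF(-m))=O(m^i)$ for any coherent $\cF$ on $B$, by duality and the fact that $\mathcal{E}xt^{n-1-i}(\cF,\omega_B)$ has support of dimension at most $i$.

Now use the exact sequences, going down from $T$ if $i>0$ and up from $-T$ if $i=0$. This gives $b_j\le2Tb_{j-1}+O(q)$ for $j\ge2$, and the lemma follows.
\end{proof}

We next bring in a connection. For the rest of this section we assume the following.
\begin{enumerate}
\item[(A1)] $(X,D,H,\kappa)$ satisfies \eqref{eq:kappa}, $\dim X=n$, and $H^1(X,\omega_X(n))=0$.
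\item[(A2)] $V=V_0\otimes M$, where $M$ is a line bundle, and $V_0$ is a vector bundle with an integrable logarithmic connection whose residues are nilpotent.
\item[(A3)] $\pi:X\to\PP$ is finite with $\pi^*\OO(1)=\OO_X(H)$, and $W=\pi_*V$.
\item[(A4)] $Z\subset X$ is integral of dimension $k\ge1$. The closed point $x\in Z$ lies only on those components of $D$ which contain $Z$, and $\pi$ is \'etale at $x$.
\item[(A5)] The line $\ell$ passes through $\pi(x)$ and is transverse to the images of the branches of $D$ at $x$. The point $y\in\ell$ is not in $\pi(Z)$.
\end{enumerate}

Write $\pi=(x_0:\cdots:x_n)$ with $y=(1:0:\cdots:0)$. Then $g=(x_1:\cdots:x_n):Z\to B$ is finite, and $g(x)=[\ell]$. We identify $Z\times_B(\tilde\PP-Y)$ with the total space of $\OO_Z(1)$, in such a way that the point with fibre coordinate $z$ maps to $(x_0+z:x_1:\cdots:x_n)$. Let $\Sigma$ be the zero section. For $e\ge1$, let $\cP$ be the direct image on $Z$ of the pullback of $W$ to the thickening $e\Sigma$. It is a vector bundle. Put $\nu=(n+3)\kappa$.

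\begin{lemma}\label{lemma:taylor}
Let $1\le e\le p$ and $\beta,\beta'\ge e\nu$. There are maps
$$V|_Z(-\beta)^{\oplus e}\to\cP\to V|_Z(\beta')^{\oplus e}$$
whose composite is multiplication by a nonzero section of $\OO_Z(\beta+\beta')$.
\end{lemma}

\begin{proof}
\emph{Step 1: a common denominator.} Let $I$ index the components $D_i$ of $D$ that contain $Z$. For $i\notin I$, let $s_i$ be the canonical section of $\OO(D_i)$. For $i\in I$, let $m_i\in H^0(\omega_{D_i}(n))$ be the Jacobian of $(x_1:\cdots:x_n)$ on $D_i$. Let $J\in H^0(\omega_X(n+1))$ be the Jacobian of $\pi$. None of these vanishes at $x$. By \eqref{eq:kappa}, $J$ divides some $J'\in H^0(\OO_X(\kappa))$ with $J'(x)\ne0$. The product of all the $s_i$ and $m_i$ is a section on $Z$ of $D+|I|(K_X+nH)$, and $|I|\le n$. Using \eqref{eq:kappa} again, we find a nonzero $u\in H^0(\OO_Z(\nu))$ divisible by
$$(J')^2\prod_{i\notin I}s_i\prod_{i\in I}m_i.$$
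Write $u=J^2u'$. Let $\hat Z$ be the formal completion of the total space of $\OO_Z(1-\nu)$ along its zero section, with fibre coordinate $\zeta$. Setting $z=u\zeta$ gives a map $\hat Z\to\PP-\{y\}$.

\emph{Step 2: this map lifts to $\gamma:\hat Z\to X$, extending the inclusion of $Z$.} This is the usual form of Newton's lemma with denominator $J^2$. Let $A$ be the ring of a small affine open subset of $Z$. Choose \'etale coordinates $t_i$ on $X$ which include equations of the nearby components of $D$. On $\PP$, take the affine coordinates obtained by dividing by one of $x_1,\ldots,x_n$. A lift has the form $t\mapsto t+\xi$, where $\xi\in(\zeta A[[\zeta]])^n$ solves
$$T\xi+Q(\xi)=u\zeta\mathbf{e}.$$
Here $T$ is the Jacobian matrix, with determinant $J$, the series $Q$ has coefficients in $A$ and order at least $2$, and $\mathbf{e}$ is the basis vector corresponding to $x_0$. Substituting $\xi=Ju'T^{\mathrm{adj}}\xi'$ and dividing by $u$ gives
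$$\xi'+u'Q'(\xi')=\zeta\mathbf{e},$$
where $Q'$ again has coefficients in $A$ and order at least $2$. Iteration produces a solution with $\xi'\equiv\zeta\mathbf{e}\bmod u'\zeta^2$. The local lifts agree on overlaps, because $Z$ is integral and $\pi$ is \'etale at its generic point.

For any local function $\phi$ on $X$, we have $\gamma^*\phi\equiv\phi|_Z\bmod Ju'\zeta$. So $\gamma^*J$, $\gamma^*J'$ and the $\gamma^*s_i$ are unit multiples of their restrictions to $Z$. For $i\in I$, the $i$th entry of $T^{\mathrm{adj}}\mathbf{e}$ is $m_i$ up to a unit, and $m_i$ divides $u'$. So $\gamma^*t_i$ is a unit multiple of $Ju'm_i\zeta$.

\emph{Step 3: splitting the thickening.} By the last paragraph, if $t_i$ defines a component of $D$, then $\zeta\partial_\zeta(\gamma^*t_i)/\gamma^*t_i$ lies in $A[[\zeta]]$. Its constant term is $1$ if $i\in I$, and $0$ otherwise. Hence the Euler field $\zeta\partial_\zeta$ maps to a section of $\gamma^*T_X(-\log D)$. Differentiating along it gives an $\OO_Z$-linear operator on $\gamma^*V_0$. Modulo $\zeta$ this operator is $\sum_{i\in I}\Res_{D_i}$, a sum of commuting nilpotent endomorphisms.

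The Euler field also acts on $\gamma^*M$. To see this, note that $v=J\,\partial/\partial x_0$ is a global section of $T_X\otimes\omega_X(n)=\Omega_X^{n-1}(n)$, namely $\sum_{i\ge1}\pm x_i\,dx_1\cdots\widehat{dx_i}\cdots dx_n$. Its contraction with the Atiyah class of $M$ lies in $H^1(\omega_X(n))=0$. So $M$ has a partial connection along $v$. The Euler field maps to $(u\zeta/\gamma^*J)\gamma^*v$, and the coefficient lies in $\zeta A[[\zeta]]$. We therefore get an operator on $\gamma^*M$ which is zero modulo $\zeta$.

Let $\Theta$ be the resulting operator on $\cV=\gamma^*V/\zeta^e$. By the Leibniz rule, $\Theta-j$ is nilpotent on $\zeta^j\cV/\zeta^{j+1}\cV=V|_Z(j(\nu-1))$. The numbers $0,\ldots,e-1$ are distinct modulo $p$, so the generalized eigenspaces of $\Theta$ give an isomorphism of $\OO_Z$-modules
\begin{equation}\label{eq:split}
\cV\cong\bigoplus_{j=0}^{e-1}V|_Z(j(\nu-1)).
\end{equation}

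\emph{Step 4: comparison with $\cP$.} Duality and adjunction for $\pi$ give maps
$$V\otimes\omega_X(n+1)^{-1}\to\pi^*W\to V.$$
Their composite is $J$, as one checks over the open set where $\pi$ is an \'etale cover. So $J':V(-\kappa)\to V$ factors through $\pi^*W$. Pull back by $\gamma$, noting that $\gamma^*\OO_X(1)$ is the pullback of $\OO_Z(1)$, since both come from $B$. After correcting by a unit, we see that $J'|_Z:\cV(-\kappa)\to\cV$ factors through $\cP'=\gamma^*\pi^*W/\zeta^e$. The substitution $z=u\zeta$ gives $u^{e-1}\cP'\subset\cP\subset\cP'$. Since $J'$ divides $u$, the map $u^e:\cV(-e\nu)\to\cV$ factors through $\cP$.

Finally, let $\lambda$ be a nonzero section of $\OO_Z(1)$. On the $j$th summand of \eqref{eq:split}, precompose with $\lambda^{\beta-e\nu+j(\nu-1)}$ and postcompose with $\lambda^{\beta'-j(\nu-1)}$. This gives the required maps, with composite $u^e\lambda^{\beta+\beta'-e\nu}$.
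\end{proof}

\begin{prop}\label{prop:rank}
Assume (A1)--(A5). Let $1\le e\le p$ and $2(e\nu+\alpha+1)\le\sigma\le\tau$, and suppose that $W$ and $W^\vee$ are $\tau$-regular. There is a nonzero $\chi\in H^0(\OO_Z(\sigma))$ such that the rank of
$$\chi^q:H^i(Z,V^{(q)}(t))\to H^i(Z,V^{(q)}(t+q\sigma))$$
is at most
$$\frac{2w}{e}(4\tau)^{k-1}q^k\deg Z+O(q^{k-1}),$$
uniformly for $i>0$ and $0\le t\le q\tau$.
\end{prop}

\begin{proof}
Apply lemma \ref{lemma:taylor} with $\beta=e\nu+\alpha+1$ and $\beta'=\sigma-\beta$ to get $\chi$. The direct sum of $e$ copies of our map factors through $H^i(\cP^{(q)}(t'))$, where $t'=t+q\beta\le2q\tau$.

On $Z\times_B\tilde\PP$, the divisor $\Sigma$ is disjoint from $Y$ and linearly equivalent to $Y+h$. So there is a distinguished triangle
$$\mathbb{L}g^*\cH_\alpha(-e)\to\mathbb{L}g^*\cH_{\alpha+e}\to\cP.$$
The summands of $\cJ_\alpha(-e)$ and $\cJ_{\alpha+e}$ have degree at least $-\alpha-e>-\beta$. After Frobenius pullback and twisting by $t'$, they have no higher cohomology on $Z$ once $q$ is large. Lemma \ref{lemma:R}(a) now gives
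$$h^i(\cP^{(q)}(t'))\le h^{i-1}(g^*\cR^{(q)}(t'))+h^i(g^*\cR^{(q)}(t'-qe)).$$
Since $\tau>\alpha+n$, lemma \ref{lemma:count} applies to both terms. It remains to divide by $e$.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

We need two known results. In both, $(X,D)$ is defined in characteristic $p$ and lifts modulo $p^2$.

\begin{thm}[Ogus-Vologodsky, Schepler, Langer]\label{thm:ov}
Let $(E,\theta)$ be a nilpotent Higgs bundle of rank $r$, with $d+r<p$. Its inverse Cartier transform is a vector bundle $V_0$ of rank $r$, with an integrable logarithmic connection $\nabla$ whose residues are nilpotent. It has the following properties.
\begin{enumerate}
\item[(a)] $V_0$ has the same Chern classes as $E^{(p)}$.
\item[(b)] If $(E,\theta)$ is semistable, then no $\nabla$-stable subsheaf of $V_0$ has slope larger than $\mu(V_0)$.
\item[(c)] For a line bundle $L$, the group $H^i(\DR(E,\theta)\otimes L)$ has the same dimension as the $i$th logarithmic de Rham cohomology of $V_0\otimes L^p$, where $L^p$ carries its canonical connection.
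\end{enumerate}
\end{thm}

The construction and (c) are \cite[thm 2.8, cor 2.27]{ov} and \cite[cor 4.11, cor 5.7]{schepler}, in the form given in \cite[\S2]{arapura2}. Part (b) is \cite[cor 5.10]{langerD}. Part (a) holds because the transform is exact, and is Frobenius pullback on sheaves with zero Higgs field.

\begin{lemma}[Deligne-Illusie, Arapura]\label{lemma:di}
If $d<p$ and $U$ is $F$-positive, then $H^i(\Omega_X^j(\log D)\otimes U)=0$ for $i+j>d$. The same holds with $D$ replaced by $0$.
\end{lemma}

\begin{proof}
The decomposition of the logarithmic de Rham complex \cite[\S4.2]{di} shows that $\sum_{i+j=m}h^i(\Omega_X^j(\log D)\otimes U^{(q)})$ is nondecreasing in $q$; see \cite{arapura1}. For $m>d$ it is eventually zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
\emph{Step 1: reduction modulo $p$.} Condition (A5) excludes the case where $Z$ is the whole variety, so we first enlarge the ambient space. Put
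$$X'=X\times\PP^1,\quad D'=D\times\PP^1,\quad H'=H\boxtimes\OO(1),\quad n=d+1,\quad\kappa'=\kappa+d,$$
and identify $X$ with $X\times\{0\}$. These data satisfy (A1), the last part by Kodaira vanishing. Choose finitely many finite maps $\pi:X'\to\PP^n$, given by sections of $H'$, whose \'etale loci cover $X'$. Choose an integer $c>0$ such that $T_X(-\log D)(c)$ is globally generated and $cH-c_1(E)$ is ample. With the constant $C_d$ specified in step 4, choose a rational number $t_0>C_d(\delta+\sqrt{\kappa\delta})$ such that $L+c_1(E)/r-t_0H$ is ample.

Spread all of this out over an integral scheme that is smooth and of finite type over $\mathbb{Z}$. After shrinking the base, the properties just listed hold on every geometric closed fibre. So do nilpotence and semistability, the latter by openness, as in the proof of \cite[thm 1]{arapura2}. These fibres lift modulo $p^2$. By semicontinuity, it is enough to prove the vanishing on one of them. We keep the same notation on a fibre of characteristic $p>d+r$. From now on, the constants in $O(\cdot)$ may depend on the data in characteristic zero, but not on the fibre.

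\emph{Step 2: numerical estimates.} Let $V_0$ be as in theorem \ref{thm:ov}, and put
$$V=V_0\otimes(\det E)^{-\lfloor p/r\rfloor}.$$
Then $c_1(V)=jc_1(E)$ for some $0\le j<r$, and $\delta(V)=p^2\delta$. Consecutive Harder-Narasimhan slopes of $V_0$ differ by at most $cH^d$. Otherwise, since $\Omega_X^1(\log D)$ embeds in a sum of copies of $\OO(c)$, the corresponding step of the filtration would have zero second fundamental form, contradicting theorem \ref{thm:ov}(b). Thus all Harder-Narasimhan slopes of $V$ are $O(1)$.

Let $V'$ be the pullback of $V$ to $X'$. Restricting a subsheaf to general fibres of the two projections shows that $\mu_{\max}(V')\le d\,\mu_{\max}(V)$. Let $W=\pi_*V'$ for one of our maps $\pi$, and let $G\subset W$ be the maximal destabilizing subsheaf. As $\pi$ is separable, $\pi^*G$ is semistable. It has a nonzero map to $V'$, so $\mu(G)\le O(1)$. By Grothendieck-Riemann-Roch,
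$$c_1(W)=O(1),\qquad\ch_2(W)=-(d-1)p^2\delta+O(1).$$
The rank of $W$ is fixed, so all of its slopes $\mu_i$ are $O(1)$. By lemma \ref{lemma:line}, a general line through any given point satisfies
$$\sum(a_i-\mu_i)^2\le2(d-1)p^2\delta+O(1).$$
In particular $\delta\ge0$. For such lines we have $\alpha\le\bar\alpha$ and $w\le\bar w$, where
\begin{equation}\label{eq:bars}
\bar\alpha=p\sqrt{2d\delta}+O(1),\qquad\bar w=2dp^2\delta+O(p)
\end{equation}
do not depend on the point or on $\pi$. We can arrange that the same bounds hold with $V^\vee$ in place of $V$. Both $V'$ and its dual satisfy (A2).

\emph{Step 3: the threshold for $F$-positivity.} Let $t_p\ge0$ be the least integer such that $V(t_p)$ and $V^\vee(t_p)$ are both $F$-positive on $X$. We claim that there is a constant $C$, depending only on $d$, such that
\begin{equation}\label{eq:key}
t_p\le C\Big(\frac{\bar w}{e}+e\kappa+\bar\alpha\Big)\qquad\text{for every integer }1\le e\le p.
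\end{equation}

Since $\kappa H-K_X$ is nef, lemma \ref{lemma:di} shows that $V(t)$ and $\omega_X\otimes V^\vee(t)$ have no higher cohomology for $t\ge t_p+\kappa$. We have $W^\vee=\pi_*((V')^\vee\otimes\omega_{X'}(n+1))$. By the K\"unneth formula, $W$ and $W^\vee$ are therefore $(t_p+\kappa+n)$-regular.

Suppose that \eqref{eq:key} fails for some $e$. Put
$$\tau=2t_p,\qquad\sigma=\Big\lfloor\frac{t_p-1}{3d^2}\Big\rfloor,\qquad\nu=(n+3)\kappa'.$$
If $C$ is large enough in terms of $d$, then
$$\tau\ge t_p+\kappa+n,\qquad\sigma\ge\frac{t_p}{4d^2},\qquad\sigma\ge2(e\nu+\bar\alpha+1),\qquad3d\sigma\le\tau,$$
and for $1\le k\le d$
\begin{equation}\label{eq:small}
\frac{2\bar w}{e}(4\tau)^{k-1}\le\frac{8d^2}{C}(32d^2)^{k-1}\sigma^k<\eta_d\sigma^k.
\end{equation}

Let $Z\subseteq X$ be integral of dimension $k\ge1$. Choose a general $x\in Z$, one of our maps $\pi$ that is \'etale at $x$, and a general line $\ell$ through $\pi(x)$. Since $k<n$, there is a point $y\in\ell$ outside $\pi(Z)$. Then (A1)--(A5) hold on $X'$. Proposition \ref{prop:rank} and \eqref{eq:small} give the hypothesis of theorem \ref{thm:crit} for $Z$. Hence $V(3d^2\sigma)$ is $F$-positive. By symmetry, so is $V^\vee(3d^2\sigma)$. As $3d^2\sigma<t_p$, this is a contradiction, and \eqref{eq:key} is proved.

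\emph{Step 4: conclusion.} Fix $0<\epsilon\le1$ and take $e=\lceil\epsilon p\rceil$. By \eqref{eq:bars} and \eqref{eq:key},
$$t_p\le Cp\Big(\frac{2d\delta}{\epsilon}+\epsilon\kappa+\sqrt{2d\delta}\Big)+O(1),$$
where the last constant also depends on $\epsilon$. If $\delta>0$, take $\epsilon=\min(1,\sqrt{\delta/\kappa})$. The expression in parentheses is then at most $4d(\delta+\sqrt{\kappa\delta})$. If $\delta=0$, take $\epsilon<t_0/(C\kappa)$. With $C_d=4dC$, we get $t_p+c\le pt_0$ in both cases, once $p$ is large.

Write $V_0\otimes L^p=V(t_p)\otimes N$. Then
$$N\equiv p\Big(L+\frac{c_1(E)}r-t_0H\Big)+(pt_0-t_p)H-\Big(\frac pr-\Big\lfloor\frac pr\Big\rfloor\Big)c_1(E),$$
which is nef by the choice of $t_0$ and $c$. So $V_0\otimes L^p$ is $F$-positive. By lemma \ref{lemma:di}, $H^i(\Omega_X^j(\log D)\otimes V_0\otimes L^p)=0$ for $i+j>d$. The logarithmic de Rham cohomology of $V_0\otimes L^p$ therefore vanishes in degrees greater than $d$, and theorem \ref{thm:ov}(c) finishes the proof.
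\end{proof}

\section{Proof of theorem \ref{thm:sharp}}

The group $H^1(X,\omega_X(D)\otimes E\otimes L)$ is a summand of $H^{d+1}(X,\DR(E,0)\otimes L)$, so it is enough to make this group nonzero.

\begin{proof}[Proof of (a)]
Take $X=\PP^d$, $D=0$ and $H=\{x_0=0\}$. Define a vector bundle $E$ by
$$0\to E\to\OO^{d}\xrightarrow{(x_1^a,\ldots,x_d^a)}\OO_H(a)\to0.$$
Then $c_1(E)=-1$ and $\ch_2(E)=\frac12-a$, which gives the stated value of $\delta$. A reflexive subsheaf of $\OO^d$ of nonnegative degree is trivial, and $H^0(E)=0$. So all nonzero subsheaves of $E$ have negative degree, and $E$ is stable.

Let $L=\OO((d-1)a+1)$. Then $H^1(\omega_X\otimes E\otimes L)$ is the part of degree $d(a-1)$ of the polynomial ring in $x_1,\ldots,x_d$ modulo $(x_1^a,\ldots,x_d^a)$, which is nonzero. Finally $t=(d-1)a+1-1/d>(d-1)\delta$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $S$ be the blow-up of $\PP^1\times\PP^1$ at $m^2+2m$ distinct points of a smooth curve of type $(1,m)$. Let $\Gamma\cong\PP^1$ be the strict transform of that curve, and write $(b,b')$ for classes pulled back from $\PP^1\times\PP^1$. Put $H_S=\Gamma+(m,1)$ and $M=(1,-1)$. Then
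$$\Gamma^2=-m^2,\quad H_S\Gamma=1,\quad MH_S=0,\quad M^2=-2,\quad M\Gamma=m-1,$$
and $K_S=(-1,m-2)-\Gamma$.

Suppose that $A=a\Gamma+(b,b')$ with $a\ge1$, $b,b'\ge0$ and $A\Gamma\ge0$. Adding one copy of $\Gamma$ at a time to $(b,b')$, we see that $H^1(A-\Gamma)=0$. So all sections of $A|_\Gamma$ extend to $S$, and $A$ is base point free. This applies to $H_S$, and also to $(m^2-2)H_S-K_S$, which has degree $0$ on $\Gamma$.

To see that $H_S$ is very ample, let $\xi\subset S$ have length two. If $\xi$ lies in $\Gamma$ or in an exceptional curve, then $H_S$ separates $\xi$, because it is base point free of degree one on that curve. If $\xi$ is disjoint from $\Gamma$ and not contained in an exceptional curve, then the subsystem $\Gamma+|(m,1)|$ separates it. In the remaining case $\xi\cap\Gamma$ has length one. A general member of the same subsystem then contains $\xi\cap\Gamma$ but not $\xi$, while a general member of $|H_S|$ misses $\xi$.

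Now let $X=S\times\PP^{d-2}$, $H=H_S\boxtimes\OO(1)$ and $D=\Gamma\times\PP^{d-2}$. By the above, \eqref{eq:kappa} holds with $\kappa=m^2+d-1$. The pullback $E$ of $\OO(jM)\oplus\OO(-jM)$ is semistable, with $c_1=0$ and $\delta=2j^2$. Take $L=tH$ with $t=j(m-1)$. Since $m\ge d$, we have $t\ge d-1$ and $t>\frac14\sqrt{\kappa\delta}$.

The divisor $A=tH_S-jM$ has degree $0$ on $\Gamma$, so $H^1(\Gamma,K_\Gamma+A)\ne0$. Also $H^2(S,K_S+A)=0$, because $AH_S>0$. By the residue sequence, $H^1(S,K_S+\Gamma+A)\ne0$. As $H^0(\omega_{\PP^{d-2}}(t))\ne0$, the K\"unneth formula gives $H^1(X,\omega_X(D)\otimes E\otimes L)\ne0$.
\end{proof}

\section{Remaining hypotheses}

We have not proved theorem \ref{thm:main} without nilpotence. That hypothesis is used only to construct the flat bundle $V_0$. When the Chern classes vanish, it can be removed by degenerating to a graded Higgs bundle, cf.\ \cite{ahl}. In general the limit need only be torsion free, whereas section \ref{sec:est} uses local freeness. If the underlying vector bundle $E$ is semistable, the conclusion does hold for every Higgs field, by the case $\theta=0$ and the spectral sequence of the complex $\DR(E,\theta)$.

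Nor have we extended the positive characteristic half of \cite[thm 1]{arapura2}. Our error terms depend on the rank, and they disappear only as $p\to\infty$.

Finally, the proof gives $\log C_d=O(d\log d)$, while theorem \ref{thm:sharp} gives $C_d\ge d-1$. We do not know the best constant.

\end{document}
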